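\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\tr}{\mathrm{tr}\,}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sk}{\mathcal{S}_k}
\newcommand{\X}{\mathcal{X}}

\begin{document}
\title{On the weights of vector valued Siegel cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We determine, in every degree, all the integral and half-integral weights for which a non-zero vector valued Siegel cusp form exists on some congruence subgroup. The answer is much more restrictive than the known vanishing theorems suggest. Along the way we use trivial zeros of the standard $L$-function to show that, for a large class of small weights, every cusp form is a linear combination of theta series. One consequence is that for $n\geq 5$ there are no non-scalar cuspidal theta series of degree $n$ and rank $n$.

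\section{Introduction}

One of the first questions about Siegel cusp forms of degree $n$ is in which weights they exist. For a scalar weight $\kappa$ and unrestricted level the answer is $\kappa\geq n/2$. Below this bound all forms are singular by the work of Resnikoff and Freitag (see \cite{F}), and from the bound onwards theta series provide cusp forms.

A general weight is a sequence $k_1\geq\dots\geq k_n$, and here two obstructions are known. One is Weissauer's vanishing theorem \cite{W1}, which for cusp forms expresses the unitarity of a lowest weight module \cite{EHW}. The other is the non-existence of singular cusp forms \cite{W1,Li1}, which gives $k_n\geq n/2$. Cusp forms are plentiful for $k_n>n$, so the problem lies between these bounds. For $n=2$ and weight one see Weissauer \cite{W2}. The related question of which Arthur packets contain cusp forms has been studied by M\oe glin \cite{M2} and by Jiang and Liu \cite{JL}.

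The problem matters for the Rankin-Selberg method. Shimura's non-vanishing theorem for the standard $L$-function \cite{Sh} relies on a cuspidal theta series of rank $n$. Bouganis and Mercuri \cite{BM} extended the method to vector valued forms, and identified the cuspidality of vector valued theta series as the point on which further progress depends.

The aim of this paper is to solve the existence problem completely, which we do in Theorem \ref{main}. Let $\ell$ be the number of $k_i$ exceeding $k_n$. Among the weights which pass the two tests above, cusp forms exist in exactly three cases: when $2k_n\geq n+\ell$, when $(n-k_n)^2\leq 2k_n$, and when the weight has enough long runs of equal entries, in a sense made precise in Section 2. For example, if $n\geq 2\ell+3$ then cusp forms exist if and only if $k_n\geq (n+\ell)/2$. This shows that the cuspidal theta series sought in \cite{BM} do not exist for $n\geq 5$, a point to which we return in the last section. We also prove, in Theorem \ref{thetathm}, that if $k_n<n$ and every value occurs fewer than $2(n-k_n)$ times in the weight, then all cusp forms are combinations of theta series. This carries Freitag's description of singular forms to weights with $k_n$ as large as $n-1$.

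Several ideas in the proof come from elsewhere. The passage from an Arthur parameter to a pole, and from there to a theta lift, is that of Bergeron, Millson and M\oe glin \cite{BMM}. To find the pole we use the observation of Luo, Rudnick and Sarnak \cite{LRS} that a pole of a gamma factor forces a whole family of twists to vanish. Our first construction of cusp forms builds on the sign characters of Howe and Piatetski-Shapiro \cite{HPS}, and we use lifts in the stable range as Gan and Ichino \cite{GI} do. Apart from Proposition \ref{first}, our results on modular forms rest on Arthur's classification \cite{Ar}, and so on the stabilisation of the twisted trace formula that underlies it.

\section{Weights and Standard $L$-functions}

This section fixes the notation, formulates the three conditions of the classification, and records what we need about $L$-functions.

\subsection{Weights and segments}
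A \emph{weight} is a sequence $k=(k_1,\dots,k_n)$ in $\frac12\Z$ with $k_i-k_{i+1}\in\Z_{\geq 0}$. Throughout we put
\[
N:=2k_n,\qquad a:=n-k_n,\qquad \lambda_i:=k_i-k_n,
\]
\[
\ell:=\#\{i\mid\lambda_i\geq 1\},\qquad \ell_2:=\#\{i\mid \lambda_i\geq 2\}.
\]
Note that $\ell\leq n-1$. Let $\rho_\lambda$ be the representation of $\GL_n(\mathbb{C})$ of highest weight $\lambda$. We write $\Sk$ for the union, over all congruence subgroups, of the spaces of holomorphic cusp forms of weight $\rho_\lambda\otimes\det^{k_n}$. Half-integral powers of the determinant are defined by the theta multiplier, as in \cite{Sh}.

Let $G_n$ be the symplectic group $\Sp_n$ of rank $n$ if $N$ is even, and its metaplectic cover if $N$ is odd. Let $D_k$ be the irreducible lowest weight module of $G_n(\R)$ with lowest $K$-type $k$. Then $\Sk$ is spanned by vectors in the cuspidal representations $\pi$ of $G_n(\A)$ with $\pi_\infty=D_k$. By \cite{EHW,W1,Li1} we have $\Sk=0$ unless
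\begin{equation}\label{basic}
N\geq\max(n,\ \ell+\ell_2).
\end{equation}
We assume \eqref{basic} up to the end of Section 5.

The partition $\lambda$ then labels an irreducible representation of the compact group $\Or(N)$, again written $\lambda$, whose theta lift is $D_k$ \cite{KV}. With $\ell':=\min(\ell,N-\ell)$, its highest weight is $\lambda'=(\lambda_1,\dots,\lambda_{\ell'},0,\dots,0)\in\Z^{[N/2]}$, and its infinitesimal character is the multiset
\[
I:=\{\pm(\lambda_i'+\tfrac N2-i)\mid 1\leq i\leq [N/2]\}.
\]
The elements of $I$ lie in $a+\Z$, and only $0$ can be repeated.

A \emph{segment} is a set $[c,d]=\{c,c+1,\dots,d\}$. Its length is $d-c+1$, and it is \emph{central} if $c=-d$. For $a>0$ the infinitesimal character of $D_k$ is the multiset
\begin{equation}\label{inf}
I\sqcup[-a,a].
\end{equation}
The maximal segments of $I$ are a central one of length $N-2\ell'-1$, when this is positive, and a pair $\pm\Delta$ of length $r$ for each non-zero value occurring $r$ times in $\lambda'$. Since $N-\ell>N-n$, it follows that for $a\geq1$
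\begin{equation}\label{central}
[-a+1,a-1]\subset I\iff N\geq n+\ell .
\end{equation}

A \emph{symmetric family} in $I$ is a collection of segments, stable under $\Delta\mapsto-\Delta$, whose sum as a multiset is contained in $I$. Our three conditions are the following.
\begin{itemize}
\item[(C1)] $N\geq n+\ell$.
\item[(C2)] $a^2\leq N$.
\item[(C3)] For some integer $x$ with $2\leq x<a$, there is a symmetric family in $I$ consisting of $x$ segments of length $2a-x$.
\end{itemize}
If (C1) fails then $2a>n-\ell$, so $a\geq 1$. As $2a\equiv N \pmod 2$, condition (C2) is equivalent to $[a^2]\leq 2[N/2]$.

\begin{lem}\label{comb}
Suppose that $I$ contains a symmetric family of $m\geq1$ segments of length $y$, where $y>a$ and $m+y\geq 2a$. Then one of (C1), (C2), (C3) holds. In particular this is so if $a>0$ and $I$ contains a segment of length $2a$.
\end{lem}

\begin{proof}
Assume that (C1) and (C2) fail. Then $a^2>N\geq 2a$, so $a>2$, and the family has at most one central member.

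If $m$ is odd there is a central member, and $y\equiv 2a-1\pmod 2$. By \eqref{central} we have $y<2a-1$. Thus $x=2a-y$ is odd, with $3\leq x\leq m$ and $x<a$. Discarding pairs $\pm\Delta$ gives (C3).

If $m$ is even, let $x$ be the least even integer with $x\geq\max(2,2a-y)$. Then $x\leq m$ and $x<a+1$. By discarding and shortening pairs we obtain a symmetric family of $x$ segments of length $2a-x$. If $x\geq a$, then $[a^2]=x(2a-x)\leq\#I=2[N/2]$, which we have excluded. So (C3) holds.

For the last assertion, let $\Delta$ be the given segment. Use the family $\{\Delta,-\Delta\}$ if these two are disjoint, and the central segment $\Delta\cup-\Delta$ otherwise.
\end{proof}

\subsection{Arthur parameters and $L$-functions}
By \cite[Theorem 1.5.2]{Ar} and \cite[Theorem 1.1]{GI}, a representation $\pi$ in the discrete spectrum of $G_n$ has a parameter
\[
\psi=\boxplus_i\ \tau_i[d_i],
\]
where $\tau_i$ is a self-dual cuspidal representation of $\GL_{m_i}(\A)$. The parameter determines, and is determined by, almost all Satake parameters of $\pi$. For a Dirichlet character $\chi$ and a finite set $S$ containing $\infty$ and the ramified primes,
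\begin{equation}\label{factor}
L^S(s,\pi\times\chi)=\prod_i\ \prod_{j\in[\frac{1-d_i}{2},\frac{d_i-1}{2}]}L^S(s+j,\tau_i\times\chi).
\end{equation}
Our $L$-functions have centre $s=\frac12$, so the variable of \cite{BM,Sh} is our $s+n$.

The \emph{segments of $\tau_i[d_i]$} are the $m_i$ segments of length $d_i$ centred at the entries of the infinitesimal character of $\tau_{i,\infty}$. The sum of all the segments of $\psi$ is the infinitesimal character of $\pi_\infty$. In the metaplectic case this follows from the construction in \cite[Sections 2 and 3]{GI}: for large $r$ the local theta lifts of $\pi$ form a discrete representation of the split group $\SO_{2r+1}$, with parameter $\psi\boxplus 1[2r-2n]$.

For cuspidal $\pi$ let $L(s,\pi\times\chi)$ be the complete $L$-function of the doubling method. Its local factors have no zeros and are multiplicative in the Langlands data \cite{Y}. We use two facts from \cite[Sections 9 and 10]{Y}, the second of which goes back to Kudla and Rallis \cite{KR}.
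\begin{itemize}
\item[(L1)] If $\chi^2\neq1$ then $L(s,\pi\times\chi)$ is entire.
\item[(L2)] If $\eta^2=1$ and $L(s,\pi\times\eta)$ has a pole at $s_0\geq1$, then $\pi$ has a non-zero theta lift to $\Or(V)$ for some quadratic space $V$ of dimension $2n+2-2s_0$ and discriminant character $\eta$.
\end{itemize}

\section{Theta Series}

We first recall the non-vanishing criteria for theta lifts, and then construct cusp forms under conditions (C1) and (C2).

\subsection{Global lifts}
Let $V$ be a positive definite quadratic space over $\Q$ of dimension $N$, and write $Q[X]$ for the Gram matrix of $X\in V^n$. Let $P$ be a pluriharmonic polynomial on $V_\R^n$ with $P(X\,{}^t\!g)=\rho_\lambda(g)P(X)$. Such polynomials form the representation $\lambda$ of $\Or(N)$ \cite{KV}. For a Schwartz function $\Phi$ on the finite adeles of $V^n$, the series
\[
\theta(z,\Phi;P):=\sum_{X\in V^n}\Phi(X)P(X)e^{\pi i\,\tr(Q[X]z)}
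\]
is a modular form of weight $k$. We call it a theta series of rank $N$.

For an irreducible automorphic representation $\sigma$ of $\Or(V)(\A)$, let $\theta_r(\sigma)$ be its global lift to $G_r$. By the tower property, $\theta_r(\sigma)$ is cuspidal if and only if the lifts to all smaller degrees vanish. We also have the following.
\begin{itemize}
\item[(T1)] If a cuspidal $\pi$ on $G_n$ has a non-zero lift $\sigma$ to $\Or(V)$, then $\sigma$ is irreducible and $\theta_n(\sigma)=\pi$. See \cite{M1} and \cite{JS}.
\item[(T2)] Let $N/2\leq r\leq N-1$, and suppose that the lifts of $\sigma$ to degrees below $r$ vanish. Then $\theta_r(\sigma)\neq0$ if and only if all local lifts to degree $r$ are non-zero and $L(r+1-\frac N2,\sigma)\neq0$. See \cite[Theorems 1.2 and 1.3]{GQT}, the case $\epsilon_0=-1$.
\end{itemize}

\subsection{Local lifts}
In this subsection $V$ is a quadratic space of dimension $N$ over $\Q_p$. For an irreducible representation $\sigma$ of $\Or(V)$, let $n(\sigma)$ be the least degree in which its lift is non-zero. Then $n(\sigma)+n(\sigma\otimes\det)=N$ by \cite{SZ}. Put
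\[
l(\sigma):=2\max\{n(\sigma),n(\sigma\otimes\det)\}-N-1 .
\]
For $a>0$, the equality $l(\sigma)=2a-1$ says that $\sigma$ or $\sigma\otimes\det$ first occurs in degree $n$.

We write $\nu=|\cdot|_p$ and use $\times$ and $\rtimes$ for normalised induction. Let $\delta[c,d]$ be the essentially square-integrable subrepresentation of $\nu^d\times\dots\times\nu^c$. Let $\Jac_z$ be the part of the semisimplified Jacquet module on which the factor $\GL_1$ of a maximal Levi subgroup acts by $\nu^z$. Finally, $S_x$ is the irreducible representation of $\mathrm{SL}_2$ of dimension $x$, and for $b\in\frac N2+\Z$ with $b\geq0$ we set
\[
C_b:=\bigoplus_{\substack{i\in b+\Z\\ 0\leq i\leq b-1}}S_{2i+1},\qquad \dim C_b=[b^2].
\]
We call a representation $\phi'$ of the Weil group \emph{auxiliary} if it is a sum of distinct non-trivial irreducible representations, all orthogonal if $N$ is even and all symplectic if $N$ is odd.

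\begin{thm}[Atobe and Gan; Baki\'c and Hanzer; M\oe glin]\label{local}\
\begin{enumerate}
\item If $\sigma$ is tempered and $l(\sigma)=2b-1$, then its Langlands parameter contains $C_b$.
\item If $b\geq1$ and $\phi'$ is auxiliary, then for a suitable $V$ there is a supercuspidal $\sigma$ with parameter $C_b\oplus\phi'$ and $l(\sigma)=2b-1$.
\item Let $\sigma$ be the Langlands quotient of $\delta_r\times\dots\times\delta_1\rtimes\sigma_0$, with $l(\sigma_0)=2b-1$. Then $l(\sigma)=l(\sigma_0)+2t$, where $t$ is the largest integer for which the $\delta_i$ include
\[
\delta[c_1,b],\ \delta[c_2,b+1],\ \dots,\ \delta[c_t,b+t-1]\quad\text{with } c_1<\dots<c_t .
\]
\item Suppose that $\sigma$ embeds in $\delta[-d,-c]\rtimes\sigma'$ with $d>0$. Then a non-zero lift of $\sigma$ to a larger group embeds in a representation induced from $\delta[-d,-c]$, twisted by the discriminant character. The same holds for lifts from $G_r$ to a larger orthogonal group.
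\end{enumerate}
\end{thm}

Parts (1) and (2) are \cite[Theorem 4.1]{AG}, together with M\oe glin's criterion that alternating characters of parameters without gaps give supercuspidal representations \cite{M3,MR}. Part (3) is the first occurrence theorem of \cite{BH}. Part (4) is the usual consequence of Kudla's filtration \cite[Section 5]{AG}.

\subsection{Two families of cuspidal theta series}

\begin{prop}\label{first}
If (C1) holds then $\Sk\neq0$.
\end{prop}

\begin{proof}
Take a positive definite $V=V_1\oplus V_2$ with $\dim V_1=n$ and $\dim V_2=N-n\geq\ell$. On restricting from $\Or(m)$ to $\Or(m-1)$, the partition with its first row deleted occurs. So $\lambda$ has an $\Or(n)$-fixed vector, and we can choose $P\neq0$ invariant under $\Or(V_1)(\R)$.

For two primes $p\neq q$, the character $\varepsilon(h)=\det(h_p)\det(h_q)$ of $\Or(V_1)(\A)$ is automorphic. Put
\[
f(z):=\int_{\Or(V_1)(\Q)\backslash\Or(V_1)(\A)}\varepsilon(h)\,\theta(z,h\Phi;P)\,dh .
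\]
Unfold the sum over $X=(X_1,X_2)$ into $\Or(V_1)(\Q)$-orbits. If $X_1$ is singular, its stabiliser is the orthogonal group of a non-zero space. The character $\varepsilon$ is non-trivial on the adelic points of this group, so the orbit contributes nothing. Hence $f$ has no singular Fourier coefficients. As this holds for every $\Phi$, it holds at every cusp, and $f\in\Sk$.

Now choose a rational $X$ with $X_1$ non-singular and $P(X)\neq0$. Let $\Phi=\Phi_1\otimes\Phi_2$ be the characteristic function of a small neighbourhood of $X$. We may assume that $X_2$ is the only rational $X_2'$ in the support of $\Phi_2$ with $Q[X_2']\leq Q[X]$. By Witt's theorem, the coefficient of $f$ at $Q[X]$ is then a positive multiple of
\[
P(X)\int\varepsilon(h)\Phi_1(h^{-1}X_1)\,dh,
\]
the integral being over the finite adeles of $\Or(V_1)$. For a small enough neighbourhood $\varepsilon=1$ on the support of the integrand, so $f\neq0$.
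\end{proof}

\begin{prop}\label{second}
If (C2) holds then $\Sk\neq0$.
\end{prop}

\begin{proof}
By Proposition \ref{first} we may assume $a\geq1$. Fix a prime $p$ and an auxiliary $\phi'$ of dimension $2[N/2]-[a^2]$, made of two-dimensional representations and at most one quadratic character. Theorem \ref{local}(2) gives a space $V_p$ of dimension $N$ and a supercuspidal $\sigma_p$ with $n(\sigma_p)=n$.

The $\sigma_p$-isotypic part $W$ of the Schwartz space of $V_p^n$ is a non-zero direct summand, stable under $G_n(\Q_p)$. Restriction to $V_p^{n-1}$ is $\Or(V_p)$-equivariant, so it kills $W$. Using the action of $\GL_n(\Q_p)$, we see that every function in $W$ vanishes on all linearly dependent $n$-tuples.

Choose a positive definite $V$ over $\Q$ with completion $V_p$, and let $0\neq\Phi_p\in W$. Then $\theta(z,\Phi;P)$ is cuspidal for any choice of $\Phi$ away from $p$. By weak approximation there is a rational $X$ with $\Phi_p(X)P(X)\neq0$. Choose $\Phi$ away from $p$ so that $X$ is the only point of its support with Gram matrix $Q[X]$. The series is then non-zero.
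\end{proof}

\section{Trivial Zeros and Cusp Forms of Small Weight}

In this section we show that cusp forms of small weight are usually theta series, and deduce that they vanish when the three conditions fail.

\subsection{The gamma factor}

\begin{lem}\label{gamma}
Let $a>0$. For one of the two characters $\chi_\infty\in\{1,\mathrm{sgn}\}$, the factor $L(s,D_k\times\chi_\infty)$ has a pole at $s=a$.
\end{lem}

\begin{proof}
Restriction of Schwartz functions from $(\R^N)^n$ to $(\R^N)^{n-1}$ is surjective and $\Or(N)$-equivariant. It is invariant under the unipotent radical of the Klingen parabolic, whose factor $\GL_1$ acts by a unitary character times $|t|^{N/2}$. As $\ell\leq n-1$, the lift of $\lambda$ to degree $n-1$ is $D_{k'}$ with $k'=(k_1,\dots,k_{n-1})$. Frobenius reciprocity gives
\[
D_k\hookrightarrow\mu|\cdot|^{-a}\rtimes D_{k'},\qquad\mu\in\{1,\mathrm{sgn}\},
\]
with the usual genuine character understood when $N$ is odd.

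The number $a'=n-1-k_{n-1}$ attached to $k'$ is at most $a-1$. If $a'\leq0$ then $D_{k'}$ is tempered, and otherwise we repeat the argument. The exponents strictly decrease, so this produces the Langlands data of $D_k$. Hence $L(s-a,\mu\chi_\infty)$ is a factor of $L(s,D_k\times\chi_\infty)$, and we take $\chi_\infty=\mu$.
\end{proof}

\subsection{Cusp forms as theta series}
We work under the hypothesis
\begin{equation}\label{H}
N<n+\ell,\quad\text{and $I$ contains no segment of length $2a$.}
\end{equation}

\begin{prop}\label{lift}
Assume \eqref{H}, and let $\pi$ be cuspidal with $\pi_\infty=D_k$. Then its parameter is
\[
\psi=\eta[2a+1]\boxplus\psi',\qquad \eta^2=1,
\]
where the segments of $\psi'$ add up to $I$. Moreover $\pi=\theta_n(\sigma)$ for an irreducible automorphic representation $\sigma$ of $\Or(V)(\A)$ with $\sigma_\infty=\lambda$, where $V$ is positive definite of dimension $N$.
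\end{prop}

\begin{proof}
\textbf{(1)} We first show that some segment of $\psi$ contains $[-a,a]$. Suppose not.

Let $S$ consist of $\infty$ and a non-empty finite set of primes, containing those where $\pi$ or some $\tau_i$ ramifies. There are infinitely many $\chi$ which are unramified outside $S$, have the parity of Lemma \ref{gamma}, satisfy $\chi^2\neq1$, and are so ramified that $L_p(s,\tau_i\times\chi)=1$ for all primes $p\in S$ and all $i$. By (L1) and Lemma \ref{gamma}, each of them satisfies
\[
L^S(a,\pi\times\chi)=0 .
\]
The factors on the right of \eqref{factor} are entire, so one of them, $L^S(a+j,\tau_i\times\chi)$, vanishes.

The entries of the infinitesimal character of $\tau_{i,\infty}$ lie in $a+j+\Z\subset\frac12\Z$. As $\tau_{i,\infty}$ is unitary and generic, it is therefore tempered. Its gamma factor can then have a pole at $a+j$ only if $a+j+e\leq0$ for some entry $e\geq0$. In that case the segment centred at $e$ would contain $[-a,a]$. So the zero is a zero of the complete $L$-function of $\tau_i\times\chi$. This function has no zeros outside $0<\Re(s)<1$, whence $a+j=\frac12$. Thus $d_i\geq2a$, and the entries for $\tau_i$ lie in $\frac12+\Z$.

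We claim that $m_i=2$. Let $\Delta$ be the segment of $\tau_i[d_i]$ with the smallest positive centre. Its upper end is at least $a$. If it were equal to $a$, both $\Delta$ and $-\Delta$ would contain $[-a+1,a-1]$, contrary to \eqref{inf} and \eqref{central}. So it exceeds $a$. The numbers greater than $a$ occur at most once in \eqref{inf}. A second segment with positive centre would therefore lie entirely above $\Delta$, and hence in $I$, contrary to \eqref{H}. This proves the claim.

So for each of our characters $L(\frac12,\tau_i\times\chi)=0$, where $\tau_i$ comes from one of finitely many elliptic newforms of even weight. By Rohrlich's theorem \cite{R}, this happens for only finitely many $\chi$ unramified outside $S$, a contradiction.

\textbf{(2)} Let $\tau[d]$ have a segment containing $[-a,a]$. By \eqref{inf} every other segment of $\psi$ lies in $I$, and so has length less than $2a$. As $d\geq 2a+1$, the summand $\tau[d]$ has only one segment. Thus $\tau=\eta$ is a character with $\eta^2=1$, and all other summands have $d_i<2a$.

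At $s=(d+1)/2$ the other summands contribute absolutely convergent Euler products to \eqref{factor}. Hence $L(s,\pi\times\eta)$ has a pole there. By (L2), $\pi$ has a non-zero lift to $\Or(V)$ with $\dim V=2n+1-d\leq N$.

\textbf{(3)} Let $(u,v)$ be the signature of $V$, with signs chosen so that positive definite spaces give holomorphic forms. Since $D_k$ occurs in the correspondence with $\Or(u,v)$, it has a $K$-type $\mu$ in the joint harmonics \cite{Ho}. By \cite{KV},
\[
\mu=(\tfrac{u-v}{2},\dots,\tfrac{u-v}{2})+(\alpha_1,\alpha_2,\dots,0,\dots,-\beta_2,-\beta_1),
\]
where $\alpha$ and $\beta$ are partitions, and the first two columns of $\alpha$ have total length at most $u$. Every $K$-type of $D_k$ satisfies $\mu_i\geq k_i$. If $(u,v)\neq(N,0)$ then $\frac{u-v}2\leq k_n-1$, so $\alpha_i\geq\lambda_i+1$ for all $i\leq n$. This gives $n+\ell\leq u\leq N$, contrary to \eqref{H}.

So $V$ is positive definite of dimension $N$, and $d=2a+1$. The remaining assertions follow from (T1).
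\end{proof}

\begin{thm}\label{thetathm}
Suppose that $k_n<n$ and that every value occurs fewer than $2(n-k_n)$ times among $k_1,\dots,k_n$. Then every element of $\Sk$ is a linear combination of theta series of rank $2k_n$. Moreover, the partial standard $L$-function of an eigenform in $\Sk$, with any twist, converges absolutely for $\Re(s)>n-k_n+1$, and its twist by some character $\eta$ with $\eta^2=1$ has a pole at $s=n-k_n+1$.
\end{thm}

\begin{proof}
The value $k_n$ occurs $n-\ell$ times, so $N<n+\ell$. The description of the maximal segments of $I$ now gives \eqref{H}. Apply Proposition \ref{lift} and \eqref{factor}. The holomorphic vectors of weight $k$ in $\theta_n(\sigma)$ are finite sums of series $\theta(z,\Phi;P)$ by \cite{KV}.
\end{proof}

\subsection{The vanishing theorem}
We need the following property of local Arthur packets, due to M\oe glin; see \cite[Proposition 8.3]{X2}. Let $\Pi$ belong to the packet of a parameter $\psi_p$ of a symplectic or split odd orthogonal group. Write the summands of $\psi_p$ belonging to a quadratic character $\eta_p$ as $\eta_p\boxtimes S_x\boxtimes S_y$, where the last factor is Arthur's $\mathrm{SL}_2$. Attach to each of them
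\[
A=\tfrac{x+y}{2}-1,\qquad B=\tfrac{|x-y|}{2}.
\]
\begin{itemize}
\item[(M)] If $\Pi$ embeds in $\eta_p\delta[-d,-c]\rtimes\Pi'$ with $0<c\leq d$ in $\frac12\Z$, then there is a sequence of such summands, all with $y>x$, such that $B_1=c$, $B_i\leq B_{i+1}\leq A_i+1$, and the last one has $A\geq d$.
\end{itemize}
The Ramanujan conjecture is not needed in applying this to a global parameter. A summand twisted by $\nu^e$ with $0<|e|<\frac12$ enters only through parabolic induction, with exponents outside $\frac12\Z$.

\begin{thm}\label{vanish}
If (C1), (C2) and (C3) all fail, then $\Sk=0$.
\end{thm}

\begin{proof}
By Lemma \ref{comb}, hypothesis \eqref{H} holds. Suppose that $\Sk\neq0$, and take $\pi=\theta_n(\sigma)$ and $\psi'=\boxplus_i\tau_i[d_i]$ as in Proposition \ref{lift}. The Satake parameters of $\sigma$ are those of $\psi'\otimes\eta$.

Since $\pi$ is cuspidal, the lifts of $\sigma$ to degrees below $n$ vanish. Since $d_i\leq 2a-1$, the value $L^S(a,\sigma)$ is a product of values $L^S(s,\tau_i\times\eta)$ with $s\geq1$, so $L(a,\sigma)\neq0$. The lift of $\sigma_\infty$ to degree $n-1$ is non-zero. By (T2) with $r=n-1$, there is a prime $p$ with $n(\sigma_p)=n$, that is, $l(\sigma_p)=2a-1$.

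Apply Theorem \ref{local}(3) to $\sigma_p$, so that $b+t=a$. Suppose that $c_i\leq0$ for all $i$. A factor $\delta[c_i,d]$ then contributes at least $2(d+1)$ to the dimension of the Langlands parameter of $\sigma_p$. Together with Theorem \ref{local}(1) this gives
\[
2[N/2]\geq[b^2]+\sum_{d\in[b,a-1]}(2d+1)=[a^2],
\]
which is (C2). So the Langlands data of $\sigma_p$ contain some $\delta[c,d]$ with $c>0$ and $d\geq a-1$. Choose one with $d$ maximal. It is not linked to any factor of larger exponent, as such a factor would be $\delta[c',d']$ with $c'>c$ and $d'>d$. It can therefore be moved to the front, and $\sigma_p$ embeds in $\delta[-d,-c]\rtimes\sigma'$ for some $\sigma'$.

Now lift $\sigma$ to $G_r$ with $r$ very large. The lift is non-zero and square-integrable \cite{Li2}. If $N$ is odd, lift once more to a much larger split odd orthogonal group, as in Section 2.2. We obtain a discrete representation $\Pi$ of a symplectic or split odd orthogonal group. Comparing Satake parameters, its parameter is $\psi'$ plus one or two summands $\eta'[D]$, with $\eta'$ a character and $D>2d+1$. By \cite[Theorem 1.5.2]{Ar}, $\Pi_p$ lies in the corresponding local packet, and by Theorem \ref{local}(4) it satisfies the hypothesis of (M).

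Take the first summand in the sequence of (M) for which $A\geq d$. It has $B\leq d$, so it does not come from any $\eta'[D]$. It therefore comes from some $\tau_i[d_i]$ in $\psi'$, and
\[
m_i\geq x,\qquad d_i=y>x,\qquad x+y\geq 2d+2\geq 2a .
\]
The segments of $\tau_i[d_i]$ form a symmetric family in $I$ with $y>a$ and $m_i+y\geq2a$. This contradicts Lemma \ref{comb}.
\end{proof}

\section{Theta Lifts of Non-tempered Forms}

It remains to construct cusp forms under (C3). We fix $x$ as in that condition and put $y=2a-x>x$. The cusp form will be the lift of a non-tempered form on a definite orthogonal group, which first occurs in degree $n$ at one prime.

\subsection{The local component}
Let $V$ be a quadratic space over $\Q_p$. Consider a parameter
\[
\psi_w=(S_x\boxtimes S_w)\oplus\phi'
\]
for the quasi-split inner form of $\SO(V)$, where $\phi'$ is auxiliary and $S_w$ is a representation of Arthur's $\mathrm{SL}_2$. Arthur attaches to it a stable virtual character, which is the twisted transfer of a representation of a general linear group \cite[Theorem 2.2.1]{Ar}. Transfer this character to $\SO(V)$, induce it to $\Or(V)$, and call the result $\X_w$. We use three known facts.
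\begin{itemize}
\item[(J1)] For $z\neq0$, the functor $\Jac_z$ commutes with both transfers. On the general linear group it corresponds to removing $\nu^z$ on the left and $\nu^{-z}$ on the right. See \cite[Section 6]{X1} and \cite{MR}.
\item[(J2)] On regular elliptic elements of $\SO(V)$, the character $\X_w$ is a non-zero multiple of the sum of the characters in the discrete $L$-packet of
\[
S_{|x-w|+1}\oplus S_{|x-w|+3}\oplus\dots\oplus S_{x+w-1}\oplus\phi' .
\]
Indeed, all other terms in the formulas of M\oe glin and Waldspurger \cite[Sections 6 and 7]{X2} are properly induced. For the passage to inner forms see \cite{MR}.
\item[(J3)] Let $z\neq0$, let $\sigma$ be irreducible, and let $m$ be maximal with $\Jac_z^m\sigma\neq0$. Then $\Jac_z^m\sigma$ is a multiple of one irreducible $\sigma'$, and $\sigma$ is the unique irreducible subrepresentation of $(\nu^z)^{\times m}\rtimes\sigma'$ \cite[Lemma 3.1.3]{J}. Hence, if a power of $\Jac_z$ kills a virtual character, it kills each constituent.
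\end{itemize}
The following computation is in the style of M\oe glin's construction of Arthur packets.

\begin{lem}\label{member}
For a suitable space $V$ of dimension $N$, the character $\X_y$ has a constituent $\sigma_p$ with $l(\sigma_p)=2a-1$.
\end{lem}

\begin{proof}
Let $w_0\in\{x-1,x\}$ have the parity of $y$, and put $b=(x+w_0)/2$. For $w=w_0$ the discrete parameter in (J2) is $C_b\oplus\phi'$. Theorem \ref{local}(2) gives a space $V_0$ and a supercuspidal $\sigma_0$ with this parameter and with $l(\sigma_0)=2b-1$. The multiplicity of a supercuspidal representation in a virtual character is determined by the values on elliptic elements. So $\sigma_0$ is a constituent of $\X_{w_0}$. For $w=w_0+2,\dots,y$ we take $\X_w$ in the Witt tower of $V_0$.

Fix such a $w$ and put $c=\frac{w-x}{2}>0$ and $d=\frac{w+x}{2}-1$. The representation of $\GL_{xw}$ attached to $S_x\boxtimes S_w$ is the Speh representation with segments
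\[
[-d,-c],\ [-d+1,-c+1],\ \dots,\ [c,d].
\]
On the left only $\nu^{-c}$ can be removed from it, and on the right only $\nu^c$. One may then remove $\nu^{-c-1},\dots,\nu^{-d}$ in turn on the left, and their inverses on the right, none of them twice in succession. What remains is the Speh representation of $S_x\boxtimes S_{w-2}$. So (J1) gives
\[
\Jac_{-d}\cdots\Jac_{-c}\,\X_w=\pm\X_{w-2},\qquad \Jac_z\X_w=0\quad(z<-c),
\]
and at each stage of the composite the square of the next functor gives zero.

Let $\sigma'$ be a constituent of $\X_{w-2}$. Applying (J3) at each stage, we find a constituent $\sigma$ of $\X_w$ which embeds in $\nu^{-c}\times\dots\times\nu^{-d}\rtimes\sigma'$. It then embeds in $\xi\rtimes\sigma'$ for an irreducible subquotient $\xi$ of $\nu^{-c}\times\dots\times\nu^{-d}$. By (J3) again, $\Jac_z\sigma=0$ for $z<-c$, and this forces $\xi=\delta[-d,-c]$.

Starting from $\sigma_0$ and iterating, we obtain a constituent $\sigma_p$ of $\X_y$ whose Langlands data are $\sigma_0$ and the $\delta[d-x+1,d]$ with $d\in[b,a-1]$. Theorem \ref{local}(3) gives $l(\sigma_p)=2a-1$.
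\end{proof}

\subsection{The global construction}

\begin{prop}\label{third}
If (C3) holds then $\Sk\neq0$.
\end{prop}

\begin{proof}
\textbf{(1)} We choose a parameter. Fix odd primes $p\neq q$. The centres of the $x$ given segments are distinct and symmetric about $0$. They lie in $\frac12+\Z$ if $x$ is even, and in $\Z$ if $x$ is odd. There is a self-dual cuspidal representation $\tau$ of $\GL_x(\A)$ which has these centres as its infinitesimal character and is Steinberg at $p$ and $q$. To obtain it, apply \cite{C} to the split group $\SO_{x+1}$ or to $\Sp_{(x-1)/2}$, and transfer by \cite{Ar}. It is symplectic for even $x$ and orthogonal for odd $x$.

Remove the $x$ segments from $I$. For each remaining pair $\pm e$ with $e>0$, take a self-dual cuspidal representation $\tau_e$ of $\GL_2(\A)$ of weight $2e+1$. We take it orthogonal (of CM type) if $N$ is even and symplectic if $N$ is odd. We require the $\tau_e$ to be supercuspidal and pairwise inequivalent at $p$ and at $q$. If $N$ is even then $0$ may remain, once or twice. In that case take one or two quadratic characters, non-trivial and distinct at $p$ and at $q$.

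Let $\psi$ be the sum of $\tau[y]$, the $\tau_e[1]$ and these characters. For even $N$ we choose the signs of the characters so that $\det\psi$ has sign $(-1)^{N/2}$; if there are no characters this is automatic. Then $\psi$ is a discrete parameter for a quasi-split special orthogonal group $G^*$ in $N$ variables, with infinitesimal character $I$. At $p$ and $q$ it has the form $\psi_y$ of the previous subsection.

Choose a positive definite $V$ over $\Q$ such that $G=\SO(V)$ is an inner form of $G^*$, is the group of Lemma \ref{member} at $p$, and is quasi-split at the primes other than $p$ and $q$. This is possible because the Hasse invariant at $q$ is left free.

\textbf{(2)} We show that $\psi$ contributes to the spectrum of $G$. We use test functions $f=\prod f_v$, invariant under conjugation by $\Or(V)$, and write $f_v(\psi_v)$ for the value of the transferred stable character.

By (J2), the stable character of $\psi_q$ is non-zero at some regular elliptic $\gamma\in G(\Q_q)$. Choose $f_q$ supported near the stable class of $\gamma$ and its $\Or(V)$-conjugate, with orbital integrals constant on stable classes, and with $f_q(\psi_q)\neq0$. This is a stabilising function in the sense of Labesse \cite{La}. Its $\kappa$-orbital integrals vanish for $\kappa\neq1$, so its transfer to every proper elliptic endoscopic group is zero.

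Let $f_\infty$ be the character of $\lambda$ on $\SO(N)$. By \cite{AMR} the packet of $\psi_\infty$ is an Adams-Johnson packet. On the compact Cartan subgroup, its stable character is $\pm$ that of the discrete series with infinitesimal character $I$ \cite{AJ}. Hence $f_\infty(\psi_\infty)\neq0$. At the primes $v\neq p,q$ the group is quasi-split, and we choose $f_v$ with $f_v(\psi_v)\neq0$, taking the unit for almost all $v$.

Only the term of $G^*$ survives in the stabilised trace formula of $G$. The stable multiplicity formula \cite[Section 3.3 and Theorem 4.1.2]{Ar} now gives
\[
\sum_{\sigma}m(\sigma)\,\tr\sigma(f)=c_\psi\prod_vf_v(\psi_v),\qquad c_\psi\neq0,
\]
where $\sigma$ runs over the automorphic representations of $G(\A)$ with the Satake parameters of $\psi$. Let $f_p$ vary. By linear independence of characters, there is such a $\sigma$ whose components at $\infty$ and $p$ lie in the restrictions of $\lambda$ and of the representation of Lemma \ref{member}. We extend it to an irreducible automorphic representation of $\Or(V)(\A)$, again written $\sigma$.

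\textbf{(3)} We lift $\sigma$. At an unramified prime $v$ the exponents of $\sigma_v$ have real part less than $y/2<a$. By Theorem \ref{local}(1) and (3) we get $l(\sigma_v)\leq2a-1$, so both $\sigma_v$ and $\sigma_v\otimes\det$ have non-zero lifts to degree $n$. At any prime at least one of the two has, since $n>N/2$. We may twist $\sigma$ by $\det$ at any even number of places, and an unramified prime can be used to correct the parity. So we can arrange that $\sigma_\infty=\lambda$, that $n(\sigma_p)=n$, and that all local lifts to degree $n$ are non-zero.

The lifts of $\sigma$ to degrees below $n$ vanish because of the prime $p$. Also $L(a+1,\sigma)\neq0$, since the partial Euler product converges absolutely there. Finally, $2[N/2]\geq x(2a-x)\geq4a-4$ and $a\geq\frac52$ imply $N\geq2a+2$, that is, $n\leq N-1$. By (T2), $\theta_n(\sigma)$ is a non-zero cuspidal representation, and its component at infinity is $D_k$.
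\end{proof}

\section{The Weights of Cusp Forms}

We now drop the standing assumption \eqref{basic}. Combining Theorem \ref{vanish} with Propositions \ref{first}, \ref{second} and \ref{third} gives the main result of the paper.

\begin{thm}\label{main}
Let $k=(k_1,\dots,k_n)$ be an integral or half-integral weight. Let $\ell$ and $\ell_2$ be the numbers of $i$ with $k_i\geq k_n+1$ and with $k_i\geq k_n+2$ respectively. There is a non-zero Siegel cusp form of degree $n$ and weight $k$ on some congruence subgroup if and only if
\[
2k_n\geq\max(n,\ \ell+\ell_2)
\]
and at least one of the following holds:
\begin{enumerate}
\item $2k_n\geq n+\ell$;
\item $(n-k_n)^2\leq 2k_n$;
\item for some integer $x$ with $2\leq x<n-k_n$, the multiset $I$ contains a symmetric family of $x$ segments of length $2(n-k_n)-x$.
\end{enumerate}
\end{thm}

For partitions with few rows only the first condition survives.

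\begin{cor}\label{few}
Let $\lambda$ be a partition with $\ell$ non-zero parts, let $n\geq2\ell+3$, and let $\kappa\in\frac12\Z$. Non-zero cusp forms of degree $n$ and weight $\rho_\lambda\otimes\det^\kappa$ exist if and only if $\kappa\geq(n+\ell)/2$.
\end{cor}

\begin{proof}
Suppose that \eqref{basic} holds and $N\leq n+\ell-1$, so that $2a\geq n-\ell+1$. The quantity $(n-\ell+1)^2-4(n+\ell-1)$ equals $(\ell-2)^2+4$ at $n=2\ell+3$ and increases with $n$. So (C2) fails.

For $3\leq x<a$ we have $x(2a-x)\geq3(n-\ell-2)>N$, so (C3) fails for these $x$. For $x=2$ the segments have length at least $n-\ell-1>\ell$. Both would have to lie in the central part of $I$, which has at most $N-2\ell\leq n-\ell-1$ elements. This is impossible.
\end{proof}

In particular, for $m\geq1$ and $n\geq5$ the least weight of a cusp form of type $\mathrm{Sym}^m\otimes\det^\kappa$ is $\kappa=(n+1)/2$.

\begin{cor}\label{half}
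For $n\geq5$, every non-zero cusp form with $k_n=n/2$ has scalar weight. For $n\leq4$, every weight with $k_n=n/2$ and $\ell+\ell_2\leq n$ carries non-zero cusp forms.
\end{cor}

\begin{proof}
Here $N=n=2a$. Condition (C1) means $\ell=0$, and (C2) means $n\leq4$. Condition (C3) would require both $n>4$ and $2(n-2)\leq n$.
\end{proof}

The next family of weights is that of the holomorphic differential forms of degree $\frac{n(n+1)}{2}-\frac{t(t+1)}{2}$ on Siegel modular varieties \cite{W1}. Exponents denote repetition.

\begin{cor}
Let $1\leq t\leq n-1$. Non-zero cusp forms of weight $((n+1)^{n-t},(n-t)^t)$ exist if and only if $3t\leq n+2$.
\end{cor}

\begin{proof}
Here $a=t$, $N=2(n-t)$ and $I=\pm[t+1,n]$. Condition (C1) fails, and \eqref{basic} reads $2t\leq n$, which follows from $3t\leq n+2$. In (C3) the integer $x$ must be even, and $x=2$ is the weakest case. So (C3) says that $t>2$ and $3t\leq n+2$. As $t^2\geq4t-4$, condition (C2) implies $3t\leq n+2$, and for $t\leq2$ the two are equivalent.
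\end{proof}

The weight $(14^8,8^5)$ in degree $13$ is an example in which (C3) alone holds.

\section{Concluding Remarks}

We end with the consequences for the Rankin-Selberg method and the limits of our results.

The theta series $\theta_{\rho,\chi}$ of \cite{BM} have rank $n$. By Corollary \ref{half}, for $n\geq5$ and non-scalar $\rho$ such a series is cuspidal only if it vanishes identically. So the cuspidality statement \cite[Theorem 3.6]{BM} cannot be used in this range, and the stronger one asked for at the end of that paper is not available either.

The source of the discrepancy is the vanishing of Gauss sums asserted in \cite[Proposition 3.5]{BM}, which can fail when the singular matrix has isotropic image. For example, let $p\equiv1\pmod 4$, let $\chi$ be an odd character modulo $p$, and put $u=(1,i)$ and $\bar u=(1,-i)$ with $i^2=-1$ in $\mathbb{F}_p$. For the singular matrix $X={}^tu\,u$ consider
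\[
\sum_{T\in M_2(\mathbb{F}_p)}\chi(\det T)\,e^{2\pi\sqrt{-1}\,\tr({}^t\!XT-T\,{}^tT)/p}.
\]
Use the rows $uT$ and $\bar uT$ as coordinates. The sum over $\bar uT$ vanishes unless $uT$ is a non-zero multiple of $u$ or of $\bar u$. These two lines contribute $(p-1)pg$ and $pg$, where $g$ is a Gauss sum of $\chi$. The total is $p^2g\neq0$.

The half-plane of convergence aimed at in \cite{BM} is nevertheless correct for the partial Euler product, by the known argument from \cite{KR} (see also \cite{JL}). A summand $\tau[d]$ with $d>n+1$ must be a character. By (L2) it would make the cusp form a lift from a space of dimension less than $n$, and hence singular. So \eqref{factor} converges absolutely for $\Re(s)>\frac n2+1$.

Our theorem concerns the union of all levels. The vanishing statement therefore holds at each fixed level, but the constructions give no useful bound for the first level at which a cusp form appears. We have also worked only over $\Q$, and have not treated totally real fields or unitary groups.

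\end{document}
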